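# Principal sl₂-subalgebras and the discrete series in the moonshine module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_m=1-\frac{6}{(m+2)(m+3)}$. Dong, Li, Mason and Norton showed that idempotents of the Griess algebra generate $L(c_m,0)\subset V^\natural$ for $m\le24$, and asked whether $24$ is maximal. Lam and Yamauchi reached $m=27$. We generalize the Dong–Li–Mason–Norton construction using principal $\mathfrak{sl}_2$-subalgebras. This gives every $m\le648$, and further values up to $m=8648$. We characterize the new Virasoro vectors by one eigenvalue condition and prove that $8648$ is optimal under that condition. We also show that the factors of full tensor products of discrete series algebras in $V^\natural$ are exactly those with $m\le27$.

## 1. Introduction

Let $V^\natural$ be the moonshine module, $B$ its real Griess algebra, and $\Lambda$ the Leech lattice. Let $L(c,0)$ be the simple Virasoro vertex operator algebra (VOA) of central charge $c$. A *Virasoro vector* is a weight two vector whose modes satisfy the Virasoro relations. The Virasoro vectors of $B$ are the doubles of its idempotents [Mi]. A subalgebra is *full* if it has the same conformal vector as the ambient VOA.

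### Previous results

Dong, Mason and Zhu [DMZ] found $L(\frac12,0)^{\otimes48}$ in $V^\natural$. Dong, Li, Mason and Norton [DLMN, Theorem 3.3] proved that
$$L(c_1,0)\otimes\cdots\otimes L(c_l,0)\otimes L\big(\tfrac{2l}{l+3},0\big)\subset V^+_{\sqrt2A_l},\tag{1}$$
and deduced that $L(c_m,0)\subset V^\natural$ for $m\le24$. They asked which discrete series algebras come from idempotents of $B$, whether $c_{24}=116/117$ is the largest value, and which tensor products occur.

To my knowledge, the best result so far is due to Lam and Yamauchi [LY]. Using the group $Fi_{23}$, they found a full subalgebra
$$L(c_3,0)\otimes L(c_4,0)\otimes\cdots\otimes L(c_{27},0)\subset V^\natural.\tag{2}$$

For $m=1$, the Virasoro vectors of $V_L^+$ with $L$ rootless were classified in [LS, Sh]. In a related direction, Volpato [Vo] embedded parafermion algebras in $V^\natural$ by using $\mathfrak{sl}_2$-currents in an auxiliary VOA.

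### New results

A *diagram* is a finite disjoint union of Dynkin diagrams of types $A,D,E$. We write disjoint unions as products. A *subdiagram* is an induced subgraph.

Let $X$ be a diagram with simple roots $\alpha_i$ of norm $2$, root lattice $Q(X)$ and Weyl vector $\rho_X$, so that $(\rho_X,\alpha_i)=1$. Define the *index* and the *height zero lattice* of $X$ by
$$m(X)=2(\rho_X,\rho_X),\qquad K(X)=\Big\{\sum n_i\alpha_i\in Q(X):\sum n_i=0\Big\}.$$
The lattice $K(X)$ is rootless, that is, it has no vectors of norm $2$, because every root has nonzero height.

The index is additive over components. For a connected diagram with $n$ nodes and Coxeter number $g$ it is $ng(g+1)/6$. Thus
$$m(A_n)=\binom{n+2}3,\qquad m(D_n)=\frac{n(n-1)(2n-1)}3,$$
and $E_6,E_7,E_8$ have indices $156,\ 399,\ 1240$.

In the following statements, "real" refers to the standard real form recalled in §2.

**Theorem A.** *Let $X$ be a diagram with $n\ge1$ nodes and index $m$. Let $t\ge1$ and $K=K(XA_1^t)$. The conformal vector of $V_K^+$ is a sum of $t+2$ mutually commuting real Virasoro vectors, the first possibly zero, with central charges*
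$$n-\frac{3m}{m+2},\qquad c_m,\ c_{m+1},\ \dots,\ c_{m+t-1},\qquad\frac{2(m+t-1)}{m+t+2}.$$
*They generate the tensor product of the corresponding simple Virasoro VOAs.*

For $X=A_1$ we have $K=\sqrt2A_t$, and this is (1). When $t=1$, we write $e_X\in V^+_{K(XA_1)}$ for the second vector, which has central charge $c_{m(X)}$.

**Theorem B.** *Let $X$ be a nonempty subdiagram of the Dynkin diagram of a Niemeier lattice. Then an idempotent of $B$ generates $L(c_{m(X)},0)\subset V^\natural$. In particular, $L(c_m,0)$ occurs in this way for every $m$ with $1\le m\le648$, and for*
$$m=728,\ 840,\ 1088,\ 1368,\ 2024,\ 2600,\ 3720,\ 8648.$$

The last of these has central charge $c_{8648}=1-3/37415575$.

The construction has a converse.

**Theorem C.** *Let $L$ be a rootless positive definite even lattice, and let $e\in V_L^+$ be a real Virasoro vector of central charge $c_m$, $m\ge1$. The following are equivalent.*

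*(a) $\frac{m+1}{m+3}$ is an eigenvalue of $e_{(1)}$ on $(V_L)_1$.*

*(b) There is a diagram $X$ of index $m$ such that $e$ is the image of $e_X$ under a lift of an isometric embedding $K(XA_1)\to L$.*

*For $L=\Lambda$, the largest $m$ for which such a vector exists is exactly $8648$, and it arises only from $X=D_{24}$.*

Finally we determine the possible factors of a full tensor product. The restrictions come from a theorem of Davydov, Nikshych and Ostrik.

**Theorem D.** *If $\bigotimes_{m\ge1}L(c_m,0)^{\otimes n_m}$ is a full subalgebra of $V^\natural$, then $n_m=0$ for $m\ge28$, and*
$$n_4=n_5,\quad n_6=n_7,\quad n_8=n_9,\quad n_{10}=\dots=n_{27}\le1,\quad n_3-n_2=n_{27}+2(n_8-n_7).$$
*The algebra $L(c_m,0)$ is a factor of some such subalgebra if and only if $m\le27$.*

I do not prove that $8648$ is maximal among all idempotents of $B$. The upper bound in Theorem C assumes $e\in V_\Lambda^+$ and condition (a). Nor do I claim that $m=649$ fails to occur.

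## 2. Conventions

We use the following standard facts [FLM, FZ, DL].

**Lattice VOAs.** Let $L$ be a positive definite even lattice and $\mathfrak h=\mathbb C\otimes L$. Construct $V_L=M(1)\otimes\mathbb C_\varepsilon[L]$ with a bimultiplicative cocycle $\varepsilon:L\times L\to\{\pm1\}$ such that $\varepsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. Write $Y(v,z)=\sum v_{(n)}z^{-n-1}$, and identify $k\in\mathfrak h$ with $k(-1)\mathbf1$.

The involution $\theta$ sends $k(-n)$ to $-k(-n)$ and $e^\alpha$ to $e^{-\alpha}$. Its fixed subalgebra is $V_L^+$. A vector of $V_L^+$ is *real* if it is a real linear combination of monomials $k_1(-n_1)\cdots k_r(-n_r)e^\alpha$ with $k_i\in\mathbb R\otimes L$. We have $V_\Lambda^+\subset V^\natural$, and the real weight two vectors of $V_\Lambda^+$ lie in $B$.

**Lifts.** An isometric embedding $\phi:K\to L$ lifts to an embedding of vertex algebras $V_K\to V_L$ with $e^\alpha\mapsto\eta(\alpha)e^{\phi\alpha}$. Indeed, the ratio of the two cocycles is alternating on $K$, so it is the polarization of a quadratic form $\eta:K/2K\to\{\pm1\}$. Such a lift commutes with $\theta$ and preserves real vectors. We may multiply $\eta$ by any homomorphism $K\to\{\pm1\}$.

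**Unitarity.** The VOA $V_L$ is unitary [DL]. Let $L$ be rootless, so that $(V_L^+)_1=0$, and let $e\in V_L^+$ be a real Virasoro vector of central charge $c$. Then $e_{(n+1)}^*=e_{(-n+1)}$. Hence $e$ generates the simple VOA $L(c,0)$, and $V_L$ is a direct sum of unitary highest weight modules $L(c,\lambda)$ for it. The same holds for $\omega-e$, where $\omega$ is the conformal vector. Therefore
$$0\le e_{(1)}\le2\quad\text{on }(V_L)_2.\tag{3}$$

**Cosets.** Say that a vertex subalgebra $U$ has conformal vector $w$ if $w\in U$ is a Virasoro vector and $w_{(n)}=\omega_{(n)}$ on $U$ for all $n\ge0$. Suppose $U'\subset U$ have conformal vectors $w',w$. Then $w-w'$ is a Virasoro vector commuting with $U'$, and its central charge is the difference of the central charges [GKO, FZ].

## 3. Proof of Theorem A

The embedding (1) is known to be a coset construction inside $V_{A_1}^{\otimes(l+1)}$; see [DLMN, §2] and [LYa]. We replace one factor by the principal $\mathfrak{sl}_2$ of Dynkin and Kostant [Ko]. Its generators are homogeneous for the height grading, and this is what places the coset vectors in $V_K$.

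Put $\Gamma=XA_1^t$ and work in $V_{Q(\Gamma)}$. Write $2\rho_\Gamma=\sum p_i\alpha_i$. This is the sum of the positive roots, so all $p_i>0$. For a nonempty union $Y$ of components of $\Gamma$, define
$$E_Y=\sum_{i\in Y}\sqrt{p_i}\,e^{\alpha_i},\qquad F_Y=-\sum_{i\in Y}\sqrt{p_i}\,e^{-\alpha_i},\qquad H_Y=\sum_{i\in Y}p_i\alpha_i=2\rho_Y.$$
These vectors are additive in $Y$.

We have $(e^{\alpha_i})_{(0)}e^{-\alpha_i}=-\alpha_i$ and $(e^{\alpha_i})_{(1)}e^{-\alpha_i}=-\mathbf1$. For $i\ne j$ we have $(\alpha_i,-\alpha_j)\ge0$, so $(e^{\alpha_i})_{(n)}e^{-\alpha_j}=0$ for all $n\ge0$. Put $k=\sum_{i\in Y}p_i=m(Y)$. Dropping the subscript $Y$, we get
$$H_{(0)}E=2E,\quad H_{(0)}F=-2F,\quad E_{(0)}F=H,\quad E_{(1)}F=k\mathbf1,\quad H_{(1)}H=2k\mathbf1.$$
The other nonnegative products follow from skew-symmetry and the gradings. So $E,F,H$ satisfy the relations of $\widehat{\mathfrak{sl}}_2$ at level $k$. The subalgebra they generate has the Sugawara conformal vector
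$$s_Y=\frac1{2(k+2)}\Big(\tfrac12H_{(-1)}H+E_{(-1)}F+F_{(-1)}E\Big),$$
of central charge $3k/(k+2)$. Since $\theta$ sends $(E,F,H)$ to $(-F,-E,-H)$, the vector $s_Y$ is $\theta$-fixed. It is also real.

For $0\le j\le t$, let $U_j$ be the subalgebra generated by the triple of $XA_1^j$ and the triples of each of the remaining $t-j$ isolated nodes. These triples commute with one another. So $U_j$ has a conformal vector $w_j$, the sum of their Sugawara vectors, with central charge
$$\frac{3(m+j)}{m+j+2}+t-j.$$
Let $M$ be the Heisenberg subalgebra generated by $\rho_\Gamma$. It has the conformal vector $\rho_\Gamma(-1)^2\mathbf1/(m+t)$, of central charge $1$. Additivity gives a chain
$$V_{Q(\Gamma)}\supset U_0\supset U_1\supset\cdots\supset U_t\supset M.$$

Take the $t+2$ differences of consecutive conformal vectors in this chain. They are mutually commuting, $\theta$-fixed, real Virasoro vectors. They have the stated central charges, because $V_{Q(\Gamma)}$ has central charge $n+t$ and
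$$\frac{3k}{k+2}+1-\frac{3(k+1)}{k+3}=c_k.$$

Each difference commutes with $M$, so it is killed by $\rho_\Gamma(r)$ for all $r\ge0$. The space of all such vectors is $V_K$, since $K=Q(\Gamma)\cap\rho_\Gamma^\perp$ and $K$ spans $\rho_\Gamma^\perp$. Thus the differences lie in $V_K^+$, and their sum is its conformal vector.

By unitarity, each difference generates a simple Virasoro VOA. A tensor product of simple VOAs is simple, so together they generate the tensor product. ∎

In particular $e_X=s_X+s_{A_1}-s_{XA_1}$. The halves of the vectors in Theorem A are orthogonal idempotents, so they span an associative subalgebra of $(V_K^+)_2$.

**Example.** For $X=A_2$, the lattice $K(XA_1)$ has a basis $\beta_1,\beta_2$ of norm $4$ vectors with $(\beta_1,\beta_2)=1$. For a suitable lift,
$$e_X=\tfrac1{28}(\beta_1+\beta_2)^2+\tfrac1{84}(\beta_1-\beta_2)^2+\tfrac{\sqrt2}7\sum_{i=1}^2(e^{\beta_i}+e^{-\beta_i}),$$
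where $k^2=k(-1)^2\mathbf1$. Its central charge is $c_4=6/7$. The identity $e_X\cdot e_X=2e_X$ can be checked directly from (4) below.

## 4. Proof of Theorem B

We use Conway's theorem [Co] on the even unimodular Lorentzian lattice $II_{25,1}$. It states that there is a primitive isotropic vector $w$ with $w^\perp/\mathbb Zw\cong\Lambda$, such that the roots $r$ with $(r,w)=-1$ are the simple roots of a fundamental chamber of the reflection group.

The next lemma is a standard consequence, familiar from the theory of shallow holes of $\Lambda$ [CS, Chapter 25].

**Lemma.** *If $R$ is the diagram of a Niemeier lattice $N$ and $\Gamma$ is a subdiagram of $RA_1$, then $K(\Gamma)$ embeds isometrically in $\Lambda$.*

*Proof.* Since $K(\Gamma)\subset K(RA_1)$, we may take $\Gamma=RA_1$. Write $II_{25,1}\cong N\oplus II_{1,1}$ and choose $v\in II_{1,1}$ of norm $-2$. Then $v^\perp\cong N\oplus Q(A_1)$ has root system $RA_1$.

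After a change of sign and an element of the reflection group, $v$ lies in the closure of Conway's chamber. The simple roots $r_i$ of this chamber that are orthogonal to $v$ then form a base of the root system of $v^\perp$. They all satisfy $(r_i,w)=-1$. Hence $\sum n_ir_i\in w^\perp$ whenever $\sum n_i=0$.

This gives a map $K(RA_1)\to w^\perp/\mathbb Zw\cong\Lambda$ that preserves inner products. It is injective because $K(RA_1)$ is positive definite. ∎

If $X\subset R$, the lemma gives
$$e_X\in V^+_{K(XA_1)}\subset V_\Lambda^+\subset V^\natural.$$
Then $e_X/2$ is an idempotent of $B$ generating $L(c_{m(X)},0)$. This proves the first assertion.

Taking $X=R$, with Coxeter number $g$, gives $m=4g(g+1)$. The Niemeier diagrams
$$A_{12}^2,\quad D_8^3,\quad A_{15}D_9,\quad A_{17}E_7,\quad D_{12}^2,\quad A_{24},\quad E_8^3,\quad D_{24}$$
have $g=13,14,16,18,22,25,30,46$. They give the eight listed values.

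It remains to realize every $m\le648$. Let $I(Z)$ be the set of indices of subdiagrams of $Z$, so that $I(ZZ')=I(Z)+I(Z')$. Intervals below consist of integers.

The diagram $E_7$ contains $A_2^2A_1$, $A_2A_1^3$ and $A_3A_1^2$, whose subdiagrams realize $[0,12]$. It also contains
$$A_3A_2,\ A_3A_2A_1,\ A_4,\ A_4A_1,\ A_4A_2,\ D_4,\ D_4A_1,\ A_5,\ A_5A_1,\ A_6,\ D_5,\ D_5A_1.$$
The diagram $E_8$ contains in addition
$$A_4A_1^2,\ A_4A_2A_1,\ A_4A_3,\ A_6A_1,\ D_5A_2,\ A_7.$$
Thus
$$I(E_7)\supset[0,12]\cup\{14,15,20,21,24,28,29,35,36,56,60,61\},$$
$$I(E_8)\supset I(E_7)\cup\{22,25,30,57,64,84\}.$$
Adding these sets, and using $I(A_3)=\{0,1,2,4,10\}$, we obtain
$$I(E_8^2)\supset[0,100],\qquad I(E_7^2)\supset[0,77]\setminus\{54\},\qquad I(A_3E_7)\supset([0,40]\setminus\{27\})\cup\{45\}.$$

In each row of the next table, $YZ$ is a subdiagram of the Niemeier diagram $R$. Each listed $m$ lies in $m(Y)+I(Z)$ for one of the given $Y$.

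| $m$ | $Y$ (index) | $Z$ | $R$ |
|---|---|---|---|
| 1–282 | $\emptyset$ (0), $A_7$ (84), $D_7$ (182) | $E_8^2$ | $E_8^3$ |
| 283–358 | $D_8$ (280), $D_8A_1$ (281) | $E_7^2$ | $D_{10}E_7^2$ |
| 359–363 | $D_7E_6$ (338), $D_7E_6A_1$ (339) | $E_8$ | $E_8^3$ |
| 364–396 | $A_{12}$ (364), $A_{12}A_3$ (374), $A_{12}A_4$ (384) | $E_7$ | $A_{17}E_7$ |
| 397, 398 | $D_8D_6$ (390) | $E_7$ | $D_{10}E_7^2$ |
| 399–499 | $E_7$ (399) | $E_8^2$ | $E_8^3$ |
| 500, 501 | $A_{13}A_3$ (465) | $E_7$ | $A_{17}E_7$ |
| 503–505, 507, 508 | $E_7A_7$ (483) | $E_8$ | $E_8^3$ |
| 509–535, 537–549, 554 | $E_7D_6$ (509) | $A_3E_7$ | $D_{10}E_7^2$ |
| 555–569 | $E_7E_6$ (555), $E_7E_6A_1$ (556) | $E_8$ | $E_8^3$ |
| 570–623, 625–647 | $D_{10}$ (570) | $E_7^2$ | $D_{10}E_7^2$ |

The nine remaining values are realized as follows.

| $m$ | $X$ | $R$ |
|---|---|---|
| 502 | $D_9A_7A_3$ | $D_{24}$ |
| 506 | $A_{11}A_{10}$ | $A_{24}$ |
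| 536 | $D_9A_8A_2^2$ | $D_{24}$ |
| 550 | $A_{12}A_2D_7$ | $A_{15}D_9$ |
| 551 | $A_{12}A_2D_7A_1$ | $A_{15}D_9$ |
| 552 | $A_{11}D_6E_6$ | $A_{11}D_7E_6$ |
| 553 | $D_9D_6A_5$ | $D_{12}^2$ |
| 624 | $A_{10}A_2A_1E_7$ | $A_{17}E_7$ |
| 648 | $A_9A_7E_7$ | $A_{17}E_7$ |

This completes the proof. ∎

## 5. Proof of Theorem C

Put
$$c=c_m=\frac{m(m+5)}{(m+2)(m+3)},\qquad h=\frac{m+1}{m+3},\qquad\mu=\frac{2(m+1)}m.$$
Direct substitution gives $4h(2-h)/c=(1+h)\mu$.

### (b) implies (a)

Let $\Gamma=XA_1$, and let $\alpha_0$ be the added simple root. For $x=E,F,H$ consider the vector $mx_{A_1}-x_X$. The two summands come from triples of levels $1$ and $m$, so these three vectors are killed by the positive modes of $E_\Gamma,F_\Gamma,H_\Gamma$. Under the zero modes they form the adjoint representation.

The triple of $\Gamma$ has level $m+1$, so $(s_\Gamma)_{(1)}$ acts on them by $2/(m+3)$. Also $(s_X+s_{A_1})_{(1)}$ acts on them by $1$. Hence $(e_X)_{(1)}$ acts by $h$. One of the three vectors is
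$$m\alpha_0-2\rho_X=(m+1)\alpha_0-2\rho_\Gamma.$$
It is nonzero and orthogonal to $\rho_\Gamma$, so it lies in $(V_{K(\Gamma)})_1$. This proves (a).

### (a) implies (b)

Since $L$ is rootless, there is an orthogonal decomposition
$$(V_L)_2=\mathcal G\oplus\mathfrak h(-2)\mathbf1,\qquad\mathcal G=S^2\mathfrak h\oplus\bigoplus_{(\alpha,\alpha)=4}\mathbb Ce^\alpha.$$
For $x,y\in\mathcal G$, let $x\cdot y$ be the projection of $x_{(1)}y$ to $\mathcal G$. This product is commutative by skew-symmetry, and it equals $x_{(1)}y$ on $(V_L^+)_2\subset\mathcal G$. For $k,l\in\mathfrak h$,
$$k^2\cdot l^2=4(k,l)kl,\qquad k^2\cdot e^\alpha=(k,\alpha)^2e^\alpha,\qquad e^\alpha\cdot e^{-\alpha}=\tfrac12\alpha^2.\tag{4}$$
For $\beta\ne-\alpha$, the product $e^\alpha\cdot e^\beta$ is $\pm e^{\alpha+\beta}$ if $(\alpha,\beta)=-2$, and zero otherwise.

Choose an orthonormal basis $k_i$ of $\mathbb R\otimes L$ such that
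$$e=\tfrac12\sum_i\lambda_ik_i^2+\sum_{(\alpha,\alpha)=4}b_\alpha e^\alpha,\qquad\lambda_i\in\mathbb R,\quad b_\alpha=b_{-\alpha}\in\mathbb R.$$
Then $e_{(1)}k_i=\lambda_ik_i$. By (a) we may assume $\lambda_1=h$. Put
$$J=k_1,\qquad u=\tfrac12J^2,\qquad Ax=e\cdot x,\qquad D=J(0).$$
By (3), $A$ is positive semidefinite on $\mathcal G$. The operator $D$ is a derivation of $\mathcal G$. It kills $S^2\mathfrak h$ and multiplies $e^\alpha$ by $(J,\alpha)$.

**Step 1: a consequence of the fusion rules.** The vector $e_{(2)}J$ is $\theta$-odd of weight zero, hence zero. So $J$ is a highest weight vector for $e$, and it generates $L(c,h)$.

In the Kac table, $h=h_{1,3}$ and $h_{1,5}=\frac{4m+6}{m+3}$. By the fusion rules [Wa], $L(c,h)\times L(c,h)$ involves only the highest weights $0$, $h$ and $h_{1,5}$. Hence $u=\frac12J_{(-1)}J$ lies in the sum of these three isotypic components of $V_L$. So does
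$$u'=u-\frac hc\,e.$$

We have $e_{(3)}u=\frac h2\mathbf1$ and $e_{(3)}e=\frac c2\mathbf1$, so $e_{(3)}u'=0$. Also $e_{(2)}u'\in(V_L^+)_1=0$. Thus $u'$ is a sum of highest weight vectors for $e$ in $(V_L)_2$, with weights among $0,h,h_{1,5}$. Since $h_{1,5}>2$, the last weight is excluded by (3). Therefore $A(A-h)u'=0$, that is,
$$A(A-h)u=\frac{2h(2-h)}c\,e.$$
By (4), $Au=2hu+\frac12D^2e$. Substituting this gives
$$AD^2e=(1+h)\mu\,e-4h^2u-hD^2e.\tag{5}$$

**Step 2: $e$ has only three $D$-components.** Apply $D$ to (5):
$$De\cdot D^2e+AD^3e=(1+h)\mu\,De-hD^3e.$$
Apply $D$ and $D^3$ to $e\cdot e=2e$:
$$ADe=De,\qquad AD^3e+3\,De\cdot D^2e=D^3e.$$
Eliminating $De\cdot D^2e$ gives
$$2AD^3e=3(1+h)\mu\,De-(1+3h)D^3e.$$
So $v=D^3e-\mu De$ satisfies $2Av=-(1+3h)v$. Since $A$ is positive semidefinite, $v=0$. This says that
$$b_\alpha\ne0\ \Longrightarrow\ (J,\alpha)\in\{0,\pm\sqrt\mu\}.$$

Let $S=\{\alpha:b_\alpha\ne0,\ (J,\alpha)=\sqrt\mu\}$. The $S^2\mathfrak h$-component of $e\cdot e=2e$ is
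$$\sum_i\lambda_i(1-\lambda_i)k_i^2=\tfrac12\sum_\alpha b_\alpha^2\,\alpha^2.$$
Regard $k^2$ as the operator $x\mapsto(k,x)k$, and apply both sides to $J$. This gives
$$h(1-h)J=\sqrt\mu\sum_{\alpha\in S}b_\alpha^2\,\alpha.\tag{6}$$
In particular $S$ is nonempty and $J$ lies in its span.

**Step 3: the diagram.** Adjoin to $\mathbb R\otimes L$ an orthogonal unit vector $z$. Put $\delta=\sqrt{2/(m+1)}$ and
$$r_0=-\frac2{\sqrt\mu}J+\delta z,\qquad r_\alpha=r_0+\alpha\quad(\alpha\in S).$$
Then $(r_0,r_0)=2$ and $(r_0,\alpha)=-2$ for $\alpha\in S$. Hence
$$(r_0,r_\alpha)=0,\qquad(r_\alpha,r_\beta)=(\alpha,\beta)-2.$$
Since $L$ is rootless, $(\alpha,\beta)\le2$ for distinct $\alpha,\beta\in S$. So $r_0$ and the $r_\alpha$ have norm $2$, and their mutual inner products are nonpositive integers.

All of these vectors have inner product $\delta>0$ with $z$. Vectors in an open half-space with pairwise nonpositive inner products are linearly independent. Their Gram matrix is therefore a positive definite symmetric Cartan matrix. So they are the simple roots of a diagram $\Gamma=XA_1$, where $r_0$ is the added node.

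Their span contains $S$, hence $J$, hence $z$. Therefore $\rho_\Gamma=z/\delta$, and
$$m(X)+1=m(\Gamma)=2/\delta^2=m+1.$$
Moreover $K(\Gamma)$ has the basis $\{r_\alpha-r_0\}=S$, so it is a sublattice of $L$.

**Step 4: identification of $e$.** Let $e'$ be the image of $e_X$ under a lift of $K(\Gamma)\subset L$, with coefficients $b'_\alpha$. By the first part of the proof, $e'_{(1)}$ has eigenvalue $h$ on $(m+1)r_0-2\rho_\Gamma$, which is a nonzero multiple of $J$. So Steps 1 and 2 apply to $e'$ with the same $J$. Let $S'$ be the resulting set.

If $\beta\in S'$, then $\beta\in K(\Gamma)$ and $(\beta,r_0)=-2$. So $\beta+r_0\in Q(\Gamma)$ has norm $2$ and height $1$, and is therefore a simple root. Thus $S'\subset S$.

Compare (6) for $e$ and for $e'$. Since $S$ is linearly independent, $b'_\alpha=\pm b_\alpha$ for all $\alpha\in S$. Since $S$ is a basis of $K(\Gamma)$, we can change the lift so that all these signs are $+$.

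Write $e=e_-+e_0+e_+$ according to the $D$-eigenvalues $-\sqrt\mu,0,\sqrt\mu$, and similarly for $e'$. We now have $e_\pm=e'_\pm$. The component of (5) in $\ker D$ is
$$2\mu\,e_+\cdot e_-=(1+h)\mu\,e_0-4h^2u.$$
The same equation holds for $e'$, so $e_0=e'_0$. Hence $e=e'$, which proves (b).

### The bound for the Leech lattice

If $K(XA_1)$ embeds in $\Lambda$, then $X$ has at most $24$ nodes. Every component of $X$ then has Coxeter number at most $46$, with equality only for $D_{24}$. Hence
$$m(X)\le\frac{24\cdot46\cdot47}6=8648,$$
with equality only for $X=D_{24}$. This case occurs by §4. ∎

## 6. Proof of Theorem D

Let $\mathcal W$ be the Witt group of nondegenerate braided fusion categories [DMNO], written additively. Let $x_k\in\mathcal W\otimes\mathbb Q$ be the class of the category of integrable $\widehat{\mathfrak{sl}}_2$-modules of level $k$. We use two published results.

1. If a strongly rational unitary VOA is a full subalgebra of another one, their module categories have the same Witt class. This holds because the larger VOA is a connected étale algebra in the module category of the smaller, and its modules are the local modules of that algebra [HKL; DMNO, §§5–6].

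2. In $\mathcal W\otimes\mathbb Q$ we have
$$x_1=x_2=x_4=x_6=x_{10}=0,\qquad x_8=-2x_3,\qquad x_{28}=x_3,$$
and the $x_k$ with $k\notin\{1,2,4,6,8,10,28\}$ are linearly independent. This is [DNO, Theorem 5.21], tensored with $\mathbb Q$.

Apply the first result to the full embedding of [GKO],
$$L(c_m,0)\otimes L_{m+1}(\mathfrak{sl}_2)\subset L_m(\mathfrak{sl}_2)\otimes L_1(\mathfrak{sl}_2).$$
It shows that $L(c_m,0)$ has class $x_m-x_{m+1}$. The VOA $V^\natural$ is holomorphic [Do], so its class is zero. Therefore
$$0=\sum_{m\ge1}n_m(x_m-x_{m+1})=\sum_{k\ge2}(n_k-n_{k-1})x_k.$$

By the second result, $n_k=n_{k-1}$ for $k=5,7,9$, for $11\le k\le27$, and for all $k\ge29$. Only finitely many $n_k$ are nonzero, so $n_k=0$ for $k\ge28$. The coefficient of $x_3$ gives
$$(n_3-n_2)-2(n_8-n_7)-n_{27}=0.$$
Since $c_{10}+\dots+c_{27}=177/10>12$, we also have $n_{27}\le1$.

Conversely, the values $3\le m\le27$ occur in (2). The values $m=1,2$ occur in the full subalgebra $\big(L(c_1,0)\otimes L(c_2,0)\otimes L(c_3,0)\big)^{\otimes12}$ of [DLMN]. ∎
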